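# The relaxation time of colliding Brownian particles and of open Brownian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how long a stable system of Brownian particles with rank-dependent drifts, variances and collision parameters takes to return to equilibrium. The result holds for every reflected Brownian motion of Harrison–Reiman type in an orthant. Let $T$ be the time in which the noiseless system empties when started from the mean of the stationary distribution. Then the relaxation time is comparable to $T$, and every coordinate converges at exponential rate at least $c/T$. The constants depend neither on the dimension nor on the parameters, and no reversibility or product form is assumed. We also bound the stationary mean, hence $T$, from both sides by explicit product-form quantities, and we locate the total variation mixing time up to one logarithmic factor. For the Atlas model with $n$ particles and arbitrary variances in a fixed range, the relaxation time is of order $n$, of order $n^2\log n$, or exponential in $n$, according to the asymmetry of the collisions.

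## 1. Introduction

Brownian particles whose characteristics depend on their ranks are a standard model for the capitalizations in a large equity market (see [11], [4]). Karatzas, Pal & Shkolnikov (2016) enlarged this class in [15] by letting two colliding particles share their local time unequally. The gaps between the particles then form a reflected Brownian motion of the type constructed by Harrison & Reiman (1981) in [12]. The same processes describe open queueing networks in heavy traffic [19].

In both subjects the model is used mainly through its stationary distribution. This distribution has product form under a skew-symmetry condition [13], which is how capital distribution curves are computed in [15]. For a system with thousands of components, two questions remain. How large is the equilibrium when skew-symmetry fails? And how long does the system take to reach it?

Budhiraja & Lee (2007) proved in [7] that the convergence is exponential, without identifying the rate. Ichiba, Pal & Shkolnikov (2013) obtained explicit rates in [14] for reversible rank-based models. Without reversibility, Blanchet & Chen (2020) bounded the Wasserstein relaxation time in dimension $d$ by $O(d^4\log^2 d)$, under uniformity assumptions on the data [5]. Banerjee & Budhiraja (2020) improved this to $O(\log^2 d)$ in [3]. They also gave a general upper bound, which is $O(d^6\log^2d)$ for the Atlas model. Banerjee & Brown (2023) found in [2] dimension-free, subexponential rates for local statistics in certain classes of models.

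Here we give matching upper and lower bounds on the relaxation time for the whole Harrison–Reiman class. The only assumption is stability.

### 1.1. The Setup

The ranked particles $R_1\ge\dots\ge R_n$ of [15] satisfy
$$
R_k(t)=R_k(0)+b_kt+\sigma_k\beta_k(t)+q_k^-L_k(t)-q_k^+L_{k-1}(t),\qquad k=1,\dots,n. \tag{1.1}
$$
The $\beta_k$ are independent standard Brownian motions, $\sigma_k>0$, $q_k^\pm>0$ and $q_k^-+q_{k+1}^+=1$. The process $L_k$ is the collision local time of ranks $k$ and $k+1$, and $L_0=L_n=0$. With $d=n-1$, the gaps $Z_k=R_k-R_{k+1}$ solve
$$
Z(t)=Z(0)+\mu t+B(t)+\mathcal RL(t)\in\mathbb R_+^d,\qquad \mathcal R=I-Q. \tag{1.2}
$$
Here $L$ is continuous and nondecreasing, $L(0)=0$, and $L_k$ increases only when $Z_k=0$.

We treat (1.2) in general. Thus $Q$ is any nonnegative $d\times d$ matrix with zero diagonal and spectral radius less than one, and $B$ is a centered Brownian motion with any positive definite covariance matrix $\Sigma$. Inequalities between vectors are coordinatewise, $\mathbf 1=(1,\dots,1)'$, and a prime denotes transposition. Note that $\mathcal R^{-1}=\sum_{j\ge0}Q^j$ has nonnegative entries. We assume throughout that
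$$
\lambda:=-\mathcal R^{-1}\mu\quad\text{has strictly positive coordinates.} \tag{1.3}
$$
By [13], this is necessary and sufficient for a stationary distribution to exist.

It is convenient to work with the *workload* $Y=\mathcal R^{-1}Z$. It lives in the convex cone $\mathbb K=\{y:\ y\ge Qy\}\subset\mathbb R_+^d$, and when started from $y$ it satisfies
$$
Y^y(t)=y-\lambda t+W(t)+L(t). \tag{1.4}
$$
The Brownian motion $W=\mathcal R^{-1}B$ has covariance $\Gamma=\mathcal R^{-1}\Sigma(\mathcal R^{-1})'$. Let $Y^*$ be the stationary solution driven by the same $W$, and let $\pi$ be the law of $Y^*(0)$. We set
$$
w=\mathbb E\,Y^*(0),\qquad \tau(y)=\max_k\frac{y_k}{\lambda_k},\qquad T=\tau(w)=\max_k\frac{w_k}{\lambda_k}. \tag{1.5}
$$

Our main result, Theorem 4, states that there are **absolute** constants $C,c>0$ such that
$$
\mathbb E\,\big|Y_k^y(t)-Y_k^*(t)\big|\le C\,w_k\,e^{-c\,(t-2\tau(y))/T}\qquad\text{for all } k,\ y\in\mathbb K,\ t\ge2\tau(y). \tag{1.6}
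$$
In the other direction, a system started from $3w$ is still far from equilibrium at time $T$. Hence $T$ is the relaxation time up to absolute constants (Corollary 5).

### 1.2. Interpretation

Without noise, the solution of (1.4) empties exactly at time $\tau(y)$. So *the system forgets its past on the time scale needed to drain its own average load.*

Both ingredients of $T$ are equilibrium averages. The number $\lambda_k$ is the mean growth rate of the local time $L_k$. In a market model with symmetric collisions, $Y_k/2$ is the sum of the $k$ largest centered log-capitalizations. The relaxation time can therefore be read off from the mean capital distribution curve and the rates at which ranks are exchanged.

### 1.3. Some Special Cases

Theorem 3 shows that $w$ is monotone in $\Sigma$. This makes $T$ explicit up to constants whenever $\Sigma$ is comparable to a covariance that satisfies the skew-symmetry condition.

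• **Atlas models.** In (1.1), take $b=(0,\dots,0,1)$ and $q_k^-\equiv q$. Let the $\sigma_k$ be arbitrary numbers in a fixed compact subset of $(0,\infty)$. Corollary 13 gives
$$
T\asymp n\quad(q>\tfrac12),\qquad T\asymp n^2\log n\quad(q=\tfrac12),\qquad T\asymp\Big(\frac{1-q}{q}\Big)^{2n}\quad(q<\tfrac12).
$$
For $q=1/2$, the $\ell^1$-Wasserstein distance used in [3] falls below $1/2$ by time $O(n^2\log^2n)$, from any $y\le 3w$.

• **Open queueing networks.** Let the $j$-th column $Q_j$ of $Q$ hold the routing probabilities out of station $j$. Let $\alpha$ be the vector of external arrival rates, $\nu=\mathcal R^{-1}\alpha$ that of throughputs, and $\lambda$ that of spare capacities. The Brownian model of the network has covariance (see [13], [9])
$$
\Sigma=\sum_j\Big[\alpha_jc_{0,j}^2\,e_je_j'+\nu_jc_j^2\,(e_j-Q_j)(e_j-Q_j)'+\nu_j\big(\operatorname{diag}(Q_j)-Q_jQ_j'\big)\Big],
$$
where $c_{0,j}^2$ and $c_j^2$ are squared coefficients of variation. If all of these equal one, then $\Sigma=\mathcal R\operatorname{diag}(\nu)+\operatorname{diag}(\nu)\mathcal R'$. If they lie in $[A^{-1},A]$, Theorem 3 shows that $T$ is within a factor $A$ of
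$$
\max_k\ \frac1{\lambda_k}\sum_j(\mathcal R^{-1})_{kj}\,\frac{\nu_j}{\lambda_j}.
$$
This holds for every size, routing and load of the network.

• **Uniform networks.** The assumptions of [5] imply $\mathcal R^{-1}\mathbf 1\le A\mathbf 1$, $\lambda\ge\delta\mathbf 1$ and $\Sigma_{kk}\le s^2$, with $A,\delta,s$ independent of $d$. Then (2.1) gives $w_k\le A^2s^2/(2\delta)$ and $T\le A^2s^2/(2\delta^2)$. From bounded initial states, each coordinate thus relaxes in time $O(1)$. The $\ell^1$-Wasserstein relaxation time is $O(\log d)$, which is the order for $d$ independent queues.

### 1.4. Outline

Section 2 constructs the stationary solution and estimates its mean. Section 3 proves (1.6) and derives bounds on correlations and on total variation. Section 4 returns to the particle system (1.1).

Several of our tools are known. The least-element and convexity properties of the reflection map are classical (see [8], [9]), as is the backward construction of stationary solutions [18], [17]. Synchronous couplings were used for this problem in [16], [5], [3]. The random walk of section 3.4 is a time-reversed version of the one in [2] (see also [1], [5]).

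Two steps of the argument are new. We use the stationary system with half the drift as a random Lyapunov function for this walk. We then control that function along the walk without a union bound over coordinates, which is what removes the dimension from the estimate.

## 2. Analysis of the equilibrium

### 2.1. A comparison principle

We recall the following from [12, Theorem 1] and [9, Theorem 7.2]. Given $y\in\mathbb K$ and a continuous path $\xi$ on $[s,\infty)$, there is a unique $\mathbb K$-valued path
$$Y(t)=y+\xi(t)-\xi(s)+L(t)$$
such that $L$ is continuous and nondecreasing, $L(s)=0$, and $L_k$ increases only when $Y_k=(QY)_k$. We call it the *solution driven by $\xi$*. It is a nonanticipating function of $(y,\xi)$, Lipschitz for the uniform norm on bounded intervals.

**Lemma 1.** *(a) Let $U:[s,t]\to\mathbb R^d$ be continuous with $U(s)\le0$. Suppose that each $U_k$ is nonincreasing on every interval on which $U_k>(QU)_k$. Then $U\le0$.*

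*(b) Let $Y$ be a solution driven by $\xi$ on $[s,t]$. Let $V$ be a continuous $\mathbb K$-valued path such that $V(s)\ge Y(s)$ and $V-\xi$ is nondecreasing. Then $Y\le V$.*

**Proof:** (a) Put $a_k=\max_{[s,t]}U_k^+$. If $a_k>0$, let $u>s$ be the first time at which $U_k=a_k$. Then $U_k$ is not nonincreasing on any left neighborhood of $u$. By continuity, $a_k=U_k(u)\le(QU(u))_k\le(Qa)_k$. Hence $0\le a\le Qa\le Q^2a\le\cdots$, and $a=0$.

(b) Take $U=Y-V$. Where $U_k>(QU)_k$, we have $Y_k-(QY)_k>V_k-(QV)_k\ge0$. There $L_k$ is constant, so $U_k$ is nonincreasing. Now apply (a). ∎

In particular, solutions with the same driving path preserve the order of their initial points.

### 2.2. Stationary solutions

Let $\omega:\mathbb R\to\mathbb R^d$ be continuous and $\theta>0$. Consider the solution started from $0$ at time $s$ and driven by $t\mapsto\omega(t)-\theta\lambda t$. Its value at time $t$ increases as $s\downarrow-\infty$. We denote the limit by $Y^{(\theta)}(t;\omega)\in[0,\infty]^d$.

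We extend $W$ and $B=\mathcal RW$ to two-sided Brownian motions, and write $Y^{(\theta)}(t)=Y^{(\theta)}(t;W)$ and $Y^*=Y^{(1)}$.

**Lemma 2.** *(a) The process $Y^{(\theta)}$ is a finite stationary solution driven by $W(t)-\theta\lambda t$, and $Y^{(\theta)}(0)$ has the law of $Y^*(0)/\theta$. For every vector $a$ with positive coordinates and $\mathcal R^{-1}a\le\lambda$,*
$$
\frac{\Gamma_{kk}}{2\lambda_k}\ \le\ w_k\ \le\ \sum_j(\mathcal R^{-1})_{kj}\frac{\Sigma_{jj}}{2a_j}. \tag{2.1}
$$

*(b) For all continuous paths $\omega_1,\omega_2$ and all $\theta_1,\theta_2>0$,*
$$
Y^{(\theta_1+\theta_2)}(t;\omega_1+\omega_2)\le Y^{(\theta_1)}(t;\omega_1)+Y^{(\theta_2)}(t;\omega_2). \tag{2.2}
$$

*(c) If $y\in\mathbb K$, $0<\theta<1$ and $t\ge\tau(y)/(1-\theta)$, then $Y^y(t)\le Y^{(\theta)}(t)$.*

**Proof:** (a) By Brownian scaling, the process $\theta Y^{(\theta)}(\cdot/\theta^2)$ has the law of $Y^*$. So we may take $\theta=1$. Put
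$$\zeta_j(t)=\sup_{s\le t}\big[B_j(t)-B_j(s)-a_j(t-s)\big].$$
This variable is exponential with mean $\Sigma_{jj}/(2a_j)$, and $\zeta(t)-B(t)+at$ is nondecreasing. Hence $V=\mathcal R^{-1}\zeta$ is $\mathbb K$-valued, and $V(t)-W(t)+\lambda t$ is nondecreasing. Lemma 1(b) gives $Y^*\le V$. This proves finiteness and the upper bound in (2.1).

Solutions depend continuously on their initial points, so $Y^*$ is a solution on every half-line. It is stationary, and $Y^*(t)$ depends only on the increments of $W$ before time $t$.

Since $Y^*\ge0$ and local times are nondecreasing, $Y_k^*(0)\ge\sup_{s\le0}[W_k(0)-W_k(s)+\lambda_ks]$. Taking expectations gives the lower bound in (2.1).

(b) Start all three solutions from $0$ at time $s$. Apply Lemma 1(b) with $V$ equal to the sum of the two on the right, and let $s\downarrow-\infty$.

(c) Put $t_1=\tau(y)/(1-\theta)$ and $V(t)=Y^{(\theta)}(t)+(1-t/t_1)^+y$, omitting the last term if $y=0$. This path is $\mathbb K$-valued and $V(0)\ge y$. Since $y/t_1\le(1-\theta)\lambda$, the path $V(t)-W(t)+\lambda t$ is nondecreasing. Lemma 1(b) applies. ∎

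### 2.3. Equilibrium without skew-symmetry

We use the product-form theorem of Harrison & Williams (1987) [13]. It says that if $\Sigma=\mathcal RD+D\mathcal R'$ for a positive diagonal matrix $D$, then in equilibrium the $Z_j$ are independent and exponential with means $D_{jj}/\lambda_j$. We write $\preceq$ for the order of quadratic forms.

**Theorem 3.** *Fix $Q$ and $\lambda$. If $\Sigma\preceq\widetilde\Sigma$, then the corresponding mean workloads satisfy $w\le\widetilde w$. In particular, let $D$ be a positive diagonal matrix and $A_1,A_2>0$ be such that*
$$A_1(\mathcal RD+D\mathcal R')\preceq\Sigma\preceq A_2(\mathcal RD+D\mathcal R').$$
*Then, for every $k$,*
$$
A_1\sum_j(\mathcal R^{-1})_{kj}\frac{D_{jj}}{\lambda_j}\ \le\ w_k\ \le\ A_2\sum_j(\mathcal R^{-1})_{kj}\frac{D_{jj}}{\lambda_j}. \tag{2.3}
$$

**Proof:** Let $W_0$ be an independent two-sided Brownian motion with covariance $\mathcal R^{-1}(\widetilde\Sigma-\Sigma)(\mathcal R^{-1})'$. By homogeneity and (2.2),
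$$2Y^{(1)}(0;W)=Y^{(2)}(0;2W)\le Y^{(1)}(0;W+W_0)+Y^{(1)}(0;W-W_0).$$
Both terms on the right have mean $\widetilde w$, which proves the first claim. The second follows from the product-form theorem, applied to $A_1D$ and $A_2D$. ∎

## 3. Convergence to equilibrium

### 3.1. The main estimate

**Theorem 4.** *Under (1.3), for every $y\in\mathbb K$, every $k$ and every $t\ge2\tau(y)$,*
$$
\mathbb E\,\big|Y_k^y(t)-Y^*_k(t)\big|\ \le\ 300\,w_k\exp\Big(-\frac{t-2\tau(y)}{20000\,T}\Big). \tag{3.1}
$$

The numerical constants are not optimized. Since $Qw\le w$, the same estimate holds for the coordinates of $Z=(I-Q)Y$, with $600$ in place of $300$.

We define the *relaxation time* $t_{\rm rel}$ as the infimum of the times $t$ with the following property. For all $s\ge t$, all $y\in\mathbb K$ with $y\le3w$, and all $k$, the Wasserstein distance between the laws of $Y_k^y(s)$ and $Y_k^*(0)$ is at most $w_k/2$.

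**Corollary 5.** *Under (1.3), $\ T\le t_{\rm rel}\le 130000\,T$.*

**Proof:** If $y\le3w$ then $\tau(y)\le3T$, so (3.1) gives $t_{\rm rel}\le(6+20000\log600)\,T$. Conversely, take $y=3w$ and choose $k$ with $w_k=\lambda_kT$. By (1.4), $\mathbb EY_k^y(T)\ge3w_k-\lambda_kT=2w_k$. The Wasserstein distance at time $T$ is therefore at least $w_k$. ∎

The proof of Theorem 4 occupies the next three subsections. We first normalize. Replacing $Y_k(t)$ by $Y_k(Tt)/w_k$ gives a process of the same type, with $Q_{kj}w_j/w_k$ in place of $Q_{kj}$ and $T\lambda_k/w_k$ in place of $\lambda_k$. In all remaining proofs of section 3 we may thus assume $w=\mathbf 1$ and $T=1$. Since $w\in\mathbb K$, it follows from (1.5) and Lemma 2(a) that
$$
Q\mathbf 1\le\mathbf 1,\qquad \lambda_k\ge1,\qquad \Gamma_{kk}\le2\lambda_k,\qquad \mathbb EY_k^{(\theta)}(0)=1/\theta. \tag{3.2}
$$
Lemmas 6–8 and Proposition 9 are stated under this normalization. We abbreviate $\overline Y=Y^{(1/2)}$.

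### 3.2. Quiet sets

The Cameron–Martin space of $W$ consists of the paths $h$ with $h(0)=0$ and $\dot h=\Gamma^{1/2}g$, where $\|h\|^2:=\int_{\mathbb R}|g|^2<\infty$. We use the inequality of Borell (1975) [6] in the following form. *Let $\mathcal G$ be a Borel set of paths with $\mathbb P(W\in\mathcal G)\ge1/2$. Then, with probability at least $1-e^{-r^2/2}$, one can write $W=\omega+h$ with $\omega\in\mathcal G$ and $\|h\|\le r$.*

**Lemma 6.** *If $\|h\|\le r$, then $Y^{(1/4)}(t;h)\le4r^2\mathbf 1$ for all $t$. Moreover, the set of times $t$ at which $Y^{(1/4)}(t;h)\ne0$ has Lebesgue measure at most $32r^2$.*

**Proof:** By (3.2), $\dot h_k\le\sqrt{2\lambda_k}\,|g|\le\lambda_k/8+4|g|^2$. Therefore
$$\dot h_k-\lambda_k/4\le4|g|^2-1/8\qquad\text{for every }k.$$
Let $\varphi\ge0$ be the one-dimensional Skorokhod reflection of $t\mapsto\int_s^t(4|g|^2-1/8)$. Since $\mathbf 1\in\mathbb K$, Lemma 1(b) shows that $\varphi\mathbf 1$ dominates the solution started from $0$ at time $s$ and driven by $h(t)-\lambda t/4$.

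The function $\varphi$ is absolutely continuous, with $\dot\varphi=(4|g|^2-1/8)\mathbf 1_{\{\varphi>0\}}$ almost everywhere. Hence
$$0\le\varphi(t)\le4r^2-\tfrac18\,\mathrm{Leb}\{u\in[s,t]:\varphi(u)>0\}.$$
Both claims follow on letting $s\downarrow-\infty$. ∎

Call a nonempty set $A\subset\{1,\dots,d\}$ *quiet* if
$$\mathbb P\Big(\max_{j\in A}Y_j^{(1/4)}(0)>96\Big)\le\frac18 .$$
This is a deterministic property of $A$. Nonempty subsets of quiet sets are quiet. Singletons are quiet by (3.2) and Markov's inequality.

**Lemma 7.** *(a) If $A$ is quiet, then $\mathbb P\big(\max_{j\in A}\overline Y_j(0)>96+8x\big)\le e^{-x}$ for all $x\ge0$.*

*(b) Let $s\mapsto A(s)$ be a deterministic step function on $(0,t]$ whose values are quiet sets. Then*
$$
\mathbb P\Big(\mathrm{Leb}\Big\{s\in(0,t]:\ \max_{j\in A(s)}\overline Y_j(s)>96\Big\}>\frac t2\Big)\le e^{-t/256}.
$$

**Proof:** If $W=\omega+h$, then (2.2) gives
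$$\overline Y(s)\le Y^{(1/4)}(s;\omega)+Y^{(1/4)}(s;h). \tag{3.3}$$
For (a), apply Borell's inequality with $r^2=2x$ to the set $\{\omega:\max_{j\in A}Y^{(1/4)}_j(0;\omega)\le96\}$. Then use (3.3) and the first part of Lemma 6.

For (b), let $\mathcal G$ be the set of paths $\omega$ for which
$$\mathrm{Leb}\Big\{s\in(0,t]:\max_{j\in A(s)}Y_j^{(1/4)}(s;\omega)>96\Big\}\le t/4 .$$
By stationarity, the left-hand side has mean at most $t/8$. So $\mathbb P(W\in\mathcal G)\ge1/2$. Take $r^2=t/128$. By Lemma 6, the last term in (3.3) vanishes outside a set of times of measure at most $t/4$. The claim follows. ∎

### 3.3. Routes and their stages

By (3.2) the matrix $Q$ is substochastic. Let $K_0=k,K_1,K_2,\dots$ be a Markov chain with transition matrix $Q$, independent of $W$. The missing mass is sent to a cemetery state, at which all vectors are given the value $0$. The chain is killed after finitely many steps, because $Q^i\to0$. We call the sequence of sites visited before killing the *route*.

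We cut the route greedily into *stages*. Stage $0$ starts at step $i_0=0$. Stage $\ell+1$ starts at the first step $i_{\ell+1}>i_\ell$ before killing, if there is one, at which $\{K_{i_\ell},\dots,K_{i_{\ell+1}}\}$ is not quiet. Let $N$ be the number of stages, and let $A_0,\dots,A_{N-1}$ be the sets of sites visited in them. These sets are quiet, and they depend on the route only.

A route may visit a very large number of sites. The next lemma shows that it nevertheless has few stages.

**Lemma 8.** *For every starting site and every integer $m\ge0$, $\ \mathbb P(N>m)\le3^{-m}$.*

**Proof:** Put $X=Y^{(1/4)}(0)$. Since $X\ge QX$, the sequence $X_{K_i}$ is a nonnegative supermartingale, conditionally on $W$. The maximal inequality gives
$$\mathbb P\big(\max_iX_{K_i}>96\big)\le\mathbb EX_k/96=1/24 .$$
Now condition on the route instead. If $N>1$, the set of all visited sites is not quiet, so the event on the left has conditional probability greater than $1/8$. Hence $\mathbb P(N>1)\le1/3$.

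The $i_\ell$ are stopping times of the chain, and the construction starts afresh at each of them. The strong Markov property completes the proof. ∎

### 3.4. The backward path

Let $U$ and $V$ be the solutions of (1.4) on $[0,\infty)$ started from $\overline Y(0)$ and from $0$, respectively. By Lemma 1(b),
$$0\le V\le U\le\overline Y.$$

**Proposition 9.** *For every integer $t\ge0$ and every $k$, $\ \mathbb E[U_k(t)-V_k(t)]\le286\,e^{-t/20000}$.*

**Proof:** The left-hand side is at most $2$, so we may assume $t\ge1$. We run the route of section 3.3 backward in time, starting from $t_0=t$. Suppose that $t_i$ has been defined and that $K_i$ is not the cemetery. Consider the closed set
$$
E_i=\big\{s\in[0,t_i]:\ U_{K_i}(s)=(QU(s))_{K_i}\big\}.
$$
If $E_i\neq\emptyset$, put $t_{i+1}=\max E_i$ and pass to $K_{i+1}$. If $E_i=\emptyset$, put $t_{i+1}=0$ and $I=i$, and stop. In the latter case we say that the path *survives*.

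The construction ends either in survival or in the cemetery. Let $\mathcal S$ be the event of survival, and set $J(s)=K_i$ for $s\in(t_{i+1},t_i]$.

Two facts will be used. Given $W$, the time $t_{i+1}$ is a function of $K_0,\dots,K_i$. Also, the local time of $U$ with index $K_i$ is constant on $[t_{i+1},t_i]$.

**Step 1: the discrepancy is carried by surviving paths.** Put $\Delta=U-V$. The function $\Delta_{K_i}$ is nonincreasing on $[t_{i+1},t_i]$. If $E_i\ne\emptyset$, then $V\ge QV$ gives
$$\Delta_{K_i}(t_i)\le\Delta_{K_i}(t_{i+1})\le(Q\Delta(t_{i+1}))_{K_i}.$$
If $E_i=\emptyset$, then $\Delta_{K_i}(t_i)\le\Delta_{K_i}(0)=\overline Y_{K_i}(0)$.

Consider the sequence $\Delta_{K_i}(t_i)$, frozen at the value $\overline Y_{K_I}(0)$ after survival and at $0$ after killing. Given $W$, it is a bounded submartingale. Hence
$$
\mathbb E\,\Delta_k(t)\le\mathbb E\big[\,\overline Y_{K_I}(0);\mathcal S\,\big]. \tag{3.4}
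$$
Now $\overline Y_{K_I}(0)^2\le\sum_{\ell<N}\max_{j\in A_\ell}\overline Y_j(0)^2$. Conditionally on the route, Lemma 7(a) bounds the mean of each term by $96^2+2\cdot96\cdot8+2\cdot8^2=10880$. By Lemma 8, $\mathbb EN\le3/2$. The Cauchy–Schwarz inequality in (3.4) now yields
$$
\mathbb E\,\Delta_k(t)\le\big(16320\,\mathbb P(\mathcal S)\big)^{1/2}. \tag{3.5}
$$

**Step 2: a Lyapunov function.** Put $F=\mathbf 1+\overline Y-U$, so that $\mathbf 1\le F\le\mathbf 1+\overline Y$. The noise cancels in this difference, and the drift of $F$ is $\lambda/2\ge\mathbf 1/2$. On $[t_{i+1},t_i]$ the local time of $U_{K_i}$ is constant, and that of $\overline Y_{K_i}$ is nondecreasing. Hence $dF_{K_i}\ge ds/2$ there, and
$$
F_{K_i}(t_i)\ \ge\ F_{K_i}(t_{i+1})\exp\Big(\frac12\int_{t_{i+1}}^{t_i}\frac{ds}{1+\overline Y_{K_i}(s)}\Big).
$$
If $E_i\ne\emptyset$, then $F_{K_i}(t_{i+1})\ge(QF(t_{i+1}))_{K_i}$. This is because $\mathbf 1\ge Q\mathbf 1$ and $\overline Y\ge Q\overline Y$, while $U_{K_i}=(QU)_{K_i}$ at that time.

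Consider the sequence
$$F_{K_i}(t_i)\exp\Big(\frac12\int_{t_i}^t\frac{ds}{1+\overline Y_{J(s)}(s)}\Big).$$
After killing, set it to $0$. After survival, freeze it at $F_{K_I}(0)$ times the exponential with the integral taken over $(0,t]$. By the last two inequalities, it is a nonnegative supermartingale given $W$. Therefore
$$
\mathbb E\Big[\exp\Big(\frac12\int_0^t\frac{ds}{1+\overline Y_{J(s)}(s)}\Big);\mathcal S\Big]\le\mathbb EF_k(t)\le3 .
$$
On $\mathcal S$, define $H=\mathrm{Leb}\{s\in(0,t]:\overline Y_{J(s)}(s)>96\}$. If $H\le3t/4$, the exponent above is at least $t/(8\cdot97)$. Thus
$$
\mathbb P\big(\mathcal S,\ H\le3t/4\big)\le3e^{-t/776}. \tag{3.6}
$$

**Step 3: the path rarely sees large workloads.** Let $m=\lfloor t/10^4\rfloor$. By Lemma 8,
$$\mathbb P(N>m+1)\le e^{-t/10^4}. \tag{3.7}$$
Condition on a route with $N\le m+1$. The sets $A_\ell$ are now deterministic, and the law of $W$ is unchanged. Only the timing of the path still depends on $W$.

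On $\mathcal S$, let $\ell(s)$ be the stage that contains the step $i$ with $s\in(t_{i+1},t_i]$. The function $\ell(\cdot)$ is nonincreasing with values in $\{0,\dots,N-1\}$. So it is constant on all but at most $m$ of the intervals $(j-1,j]$, $j=1,\dots,t$. On those where it is constant, $J(s)\in A_{\ell(\lceil s\rceil)}$. Hence $H>3t/4$ implies
$$
\mathrm{Leb}\Big\{s\in(0,t]:\ \max_{j\in A_{\ell(\lceil s\rceil)}}\overline Y_j(s)>96\Big\}>\frac{3t}4-m\ge\frac t2 .
$$
For each fixed sequence $(\ell(1),\dots,\ell(t))$, Lemma 7(b) bounds the probability of the displayed event by $e^{-t/256}$. With $x=10^{-4}$, the number of possible sequences is at most
$$\binom{t+m}{m}\le x^{-m}(1+x)^{t+m}\le e^{0.0011\,t}.$$
Consequently,
$$
\mathbb P\big(\mathcal S,\ H>3t/4,\ N\le m+1\big)\le e^{-0.0028\,t}. \tag{3.8}
$$

Adding (3.6), (3.7) and (3.8) gives $\mathbb P(\mathcal S)\le5e^{-t/10^4}$. We insert this in (3.5) and note that $(5\cdot16320)^{1/2}<286$. ∎

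**Proof of Theorem 4:** In the normalized units, put $m=\lfloor t-2\tau(y)\rfloor$ and $s=t-m\ge2\tau(y)$. By Lemma 2(c) with $\theta=1/2$, we have $Y^y(s)\le\overline Y(s)$. By Lemma 1(b), also $Y^*(s)\le\overline Y(s)$.

From time $s$ on, both $Y^y$ and $Y^*$ therefore lie between the solutions of (1.4) started at time $s$ from $0$ and from $\overline Y(s)$. By stationarity and Proposition 9,
$$\mathbb E|Y_k^y(t)-Y_k^*(t)|\le286\,e^{-m/20000}\le300\,e^{-(t-2\tau(y))/20000}.$$
Undoing the normalization gives (3.1). ∎

### 3.5. Time averages, total variation and cutoff

The first consequence concerns long-run averages, which were the motivation for [14].

**Corollary 10.** *Let $a\in\mathbb R^d_+$, and suppose that $|f(y)-f(\tilde y)|\le\sum_ka_k|y_k-\tilde y_k|$ on $\mathbb K$. With absolute constants $C,c>0$, for all $t>0$,*
$$
\big|\mathrm{Cov}\big(f(Y^*(0)),f(Y^*(t))\big)\big|\le C(a'w)^2e^{-ct/T},\qquad
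\mathrm{Var}\Big(\frac1t\int_0^tf(Y^*(s))\,ds\Big)\le C(a'w)^2\,\frac Tt .
$$

**Proof:** The solution $Y^0$ started from the origin is independent of $Y^*(0)$. So the covariance is unchanged if we subtract $f(Y^0(t))$ from $f(Y^*(t))$.

We have $0\le Y^*_k(t)-Y_k^0(t)\le Y_k^*(t)$. By Lemma 7(a) applied to singletons, the $L^3$ norm of $Y_k^*(t)$ is at most $Cw_k$. Interpolation with (3.1) bounds the $L^2$ norm of the difference by $Cw_ke^{-ct/T}$. The first claim now follows from the Cauchy–Schwarz inequality, and the second by integration. ∎

For total variation we need one more parameter, which measures the degeneracy of the noise:
$$\kappa^2=T^{-1}\max\big\{u'\Gamma^{-1}u:\ |u_k|\le w_k\text{ for all }k\big\}.$$
It enters only through its logarithm. Let $D_y(t)$ be the total variation distance between the law of $Y^y(t)$ and $\pi$, and let $t_{\rm mix}(y,\varepsilon)=\inf\{t:D_y(t)\le\varepsilon\}$.

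**Theorem 11.** *Let $0<\varepsilon<1$ and $\ell_\varepsilon=\log\big(2d(1+\kappa)/\varepsilon\big)$. There is an absolute constant $C$ such that, for every $y\in\mathbb K$ and with $\tau=\tau(y)$,*
$$
t_{\rm mix}(y,\varepsilon)\le\tau+C\sqrt{\tau T\ell_\varepsilon}+CT\ell_\varepsilon, \tag{3.9}
$$
$$
D_y(t)\ge1-\frac{8Tt}{(\tau-t)^2}-\frac{2T}{\tau-t}\qquad\text{for }0\le t<\tau. \tag{3.10}
$$
*In particular, for another absolute constant $C'$,*
$$
T\ \le\ \sup_{y\in\mathbb K,\ y\le9w}t_{\rm mix}(y,1/2)\ \le\ C'\,T\,\ell_{1/2}. \tag{3.11}
$$
*Along any sequence of systems and initial states with $\tau/(T\ell_{1/2})\to\infty$, we have $t_{\rm mix}(y,\varepsilon)/\tau\to1$ for every $\varepsilon$. That is, there is cutoff at the draining time.*

**Proof:** We work under the normalization (3.2), which leaves $\kappa$ unchanged.

**Step 1.** Let $y,\tilde y\in\mathbb K$ and $\delta=\max_k|y_k-\tilde y_k|$. We claim that the laws of $Y^y(1)$ and $Y^{\tilde y}(1)$ are within $\kappa\delta/2$ in total variation.

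Let $\widetilde Y$ be the solution on $[0,1)$ started from $\tilde y$ and driven by
$$W(t)-\lambda t-\int_0^tu(s)\,ds,\qquad u(s)=\frac{\widetilde Y(s)-Y^y(s)}{1-s}.$$
It exists and is adapted, by Picard iteration and the Lipschitz property in section 2.1. Differentiating gives $du=(d\widetilde L-dL)/(1-s)$.

Suppose that $u_k-\delta>(Q(u-\delta\mathbf 1))_k$. Then $u_k>(Qu)_k$, because $Q\mathbf 1\le\mathbf 1$. Hence $\widetilde Y_k-(Q\widetilde Y)_k>Y_k^y-(QY^y)_k\ge0$, and $\widetilde L_k$ is locally constant. So Lemma 1(a) applies and gives $u\le\delta\mathbf 1$. By symmetry, $u\ge-\delta\mathbf 1$. Thus $\widetilde Y$ extends continuously to time $1$, with $\widetilde Y(1)=Y^y(1)$.

By Girsanov's theorem, the law of $W-\int_0^\cdot u$ on $[0,1]$ has relative entropy at most $\kappa^2\delta^2/2$ with respect to that of $W$. Pinsker's inequality proves the claim.

**Step 2.** The Markov property, Step 1 and Theorem 4 give, for $t\ge2\tau(y)$,
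$$
D_y(t+1)\le\frac\kappa2\sum_k\mathbb E|Y_k^y(t)-Y_k^*(t)|\le150\,\kappa d\,e^{-(t-2\tau(y))/20000}.
$$
Hence, for all $y\in\mathbb K$,
$$t_{\rm mix}(y,\varepsilon/2)\le2\tau(y)+C\ell_\varepsilon. \tag{3.12}$$

Next, let $0<\theta\le1/2$ and $t_1=(1+2\theta)\tau\ge\tau/(1-\theta)$. By Lemma 2, $Y^y(t_1)\le Y^{(\theta)}(t_1)$, and the right-hand side has the law of $\overline Y(0)/(2\theta)$. Apply Lemma 7(a) to singletons, and recall that $\lambda\ge\mathbf 1$. With probability at least $1-\varepsilon/2$, we obtain
$$\tau\big(Y^y(t_1)\big)\le\frac{96+8\log(2d/\varepsilon)}{2\theta}.$$
The Markov property and (3.12) now give $t_{\rm mix}(y,\varepsilon)\le(1+2\theta)\tau+C\ell_\varepsilon/\theta$. The choice $\theta=\min\{1/2,\sqrt{\ell_\varepsilon/\tau}\}$ yields (3.9).

**Step 3.** Choose $k$ with $y_k=\lambda_k\tau$, and put $a=\lambda_k(\tau-t)/2$. By (1.4), $Y_k^y(t)\ge2a+W_k(t)$. Chebyshev's inequality, Markov's inequality and (3.2) give
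$$\mathbb P\big(Y_k^y(t)<a\big)\le\frac{2\lambda_kt}{a^2}\le\frac{8t}{(\tau-t)^2},\qquad \mathbb P\big(Y_k^*(0)\ge a\big)\le\frac1a\le\frac2{\tau-t}.$$
This proves (3.10).

For $y=9w$ and $t=T$, the right-hand side of (3.10) equals $5/8$. This gives the lower bound in (3.11). The remaining assertions follow directly from (3.9) and (3.10). ∎

**Remark.** Neither side of (3.11) can be improved in general. The lower bound is the right order for $d=1$, and the upper bound is the right order for $d$ independent identical queues. For a given sequence of systems, Theorem 11 leaves the logarithmic factor undetermined. Also, $c/T$ is only a lower bound on the asymptotic exponential rate as $t\to\infty$. What is sharp is the time scale in Corollary 5.

## 4. Particle systems

We now compute $T$ for (1.1). For the gaps, $Q_{k,k-1}=q_k^+$ and $Q_{k,k+1}=q_{k+1}^-$. The matrix $Q'$ is irreducible and substochastic, with a deficient row, so its spectral radius is less than one. The covariance $\Sigma$ is tridiagonal, with $\Sigma_{kk}=\sigma_k^2+\sigma_{k+1}^2$ and $\Sigma_{k,k+1}=-\sigma_{k+1}^2$.

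Following the mechanical interpretation in [15], we choose masses $m_k>0$ such that $m_kq_k^-=m_{k+1}q_{k+1}^+=:c_k$. We set $M_0=0$ and
$$
M_k=\sum_{j\le k}m_j,\qquad \bar b=\frac1{M_n}\sum_jm_jb_j,\qquad p_k=\sum_{j\le k}m_j(\bar b-b_j),\qquad G_{kj}=\frac{M_{k\wedge j}(M_n-M_{k\vee j})}{M_n}.
$$
With $\bar R=M_n^{-1}\sum_jm_jR_j$ denoting the center of mass, define
$$
S_k=\sum_{j\le k}m_j(R_j-\bar R)=\sum_{j=1}^{n-1}G_{kj}Z_j,\qquad k=1,\dots,n-1 .
$$
By (1.1), the process $S_k$ has drift $-p_k$, and its only local time term is $c_kL_k$. Therefore
$$
(\mathcal R^{-1})_{kj}=G_{kj}/c_k,\qquad Y_k=S_k/c_k,\qquad \lambda_k=p_k/c_k. \tag{4.1}
$$
The stability condition (1.3) thus says that all the $p_k$ are positive.

**Theorem 12.** *Assume that $p_1,\dots,p_{n-1}>0$. The gaps of (1.1) then have relaxation time between $T$ and $130000\,T$, where $T=\max_k\mathbb E_\pi S_k/p_k$.*

*Further, let $\alpha,\beta\in\mathbb R$ be such that $\eta_k=\alpha+\beta M_k$ is positive for $1\le k\le n-1$ and nonnegative for $k=0,n$. Suppose that*
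$$
A_1\le\frac{m_k\sigma_k^2}{\eta_{k-1}+\eta_k}\le A_2,\qquad k=1,\dots,n, \tag{4.2}
$$
*for some $A_1,A_2>0$. Then*
$$
A_1\sum_j\frac{G_{kj}\eta_j}{p_j}\le\mathbb E_\pi S_k\le A_2\sum_j\frac{G_{kj}\eta_j}{p_j},\qquad k=1,\dots,n-1 .
$$
*Consequently $A_1T_0\le T\le A_2T_0$, where*
$$T_0=\max_k\sum_j\frac{G_{kj}\,\eta_j}{p_k\,p_j}.$$

**Proof:** The first claim is Corollary 5 together with (4.1).

For the second, put $D_{kk}=\eta_k/c_k$ and $s_k^2=(\eta_{k-1}+\eta_k)/m_k$. The matrix $\mathcal RD+D\mathcal R'$ is tridiagonal. Its $(k,k+1)$ entry is $-(\eta_k+\eta_{k+1})/m_{k+1}=-s_{k+1}^2$. Its $k$-th diagonal entry is
$$2\eta_k\Big(\frac1{m_k}+\frac1{m_{k+1}}\Big)=\frac{2\eta_k-\beta m_k}{m_k}+\frac{2\eta_k+\beta m_{k+1}}{m_{k+1}}=s_k^2+s_{k+1}^2 .$$
It is therefore the gap covariance that corresponds to the variances $s_k^2$. The gap covariance is linear in the variances and increasing for the order $\preceq$. So (4.2) gives the hypothesis of Theorem 3, and (2.3) with (4.1) gives the conclusion. ∎

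Condition (4.2) places no restriction on the drifts and requires no regularity of $k\mapsto\sigma_k$. Suppose only that the variances lie in a fixed compact subset of $(0,\infty)$. Then (4.2) holds, with $A_1,A_2$ independent of $n$, in each of the following situations.

1. The masses are bounded above and below. Take $\eta_k\equiv1/2$.
2. All $q_k^-\ge q$ for some $q>1/2$. Take $\eta_k=M_k$, which gives $1\le s_k^2\le1/(2q-1)$. The case $q_k^-\le q<1/2$ is symmetric, with $\eta_k=M_n-M_k$.
3. The collision parameters are constant, $q_k^-\equiv q$. Take $m_k=r^k$ with $r=q/(1-q)$, and $\eta_k=qr^k$. Then $\eta_k-\eta_{k-1}=(2q-1)m_k$ and $s_k^2\equiv1$. So $A_1=\min_k\sigma_k^2$ and $A_2=\max_k\sigma_k^2$ are admissible, whatever the value of $q$.

**Corollary 13.** *Let $b=(0,\dots,0,1)$, $q_k^-\equiv q\in(0,1)$, and $0<\underline\sigma\le\sigma_k\le\overline\sigma$ for all $k$. Then $\underline\sigma^2T_0\le T\le\overline\sigma^2T_0$, where, as $n\to\infty$,*
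$$
T_0\sim\frac{q^2}{2q-1}\,n\quad(q>\tfrac12),\qquad T_0\sim\frac{n^2\log n}2\quad(q=\tfrac12),\qquad T_0\asymp\Big(\frac{1-q}q\Big)^{2n}\quad(q<\tfrac12).
$$
*The total variation mixing time in (3.11) lies between $T$ and $CT\log n$, where $C$ depends only on $q,\underline\sigma,\overline\sigma$.*

**Proof:** We are in situation 3, with $p_k=M_km_n/M_n$. Since
$$\frac{G_{kj}}{M_kM_j}=\frac1{M_{k\vee j}}-\frac1{M_n},$$
the maximum that defines $T_0$ is attained at $k=1$. This gives
$$
T_0=q\Big(\frac{M_n}{m_n}\Big)^2\sum_{j=1}^{n-1}m_j\Big(\frac1{M_j}-\frac1{M_n}\Big).
$$
For $r=1$ the sum is asymptotic to $\log n$, and $M_n/m_n=n$. For $r>1$ we have $m_j/M_j\to(r-1)/r$. For $r<1$ the sum has a finite positive limit, and $M_n/m_n\asymp r^{-n}$. The three asymptotics follow.

It remains to check that $\kappa$ grows at most polynomially in $n$. If $|u_k|\le w_k$ for all $k$, then $|(\mathcal Ru)_k|\le2w_k$. The smallest eigenvalue of $\Sigma$ is at least $4\underline\sigma^2/n^2$. Since $u'\Gamma^{-1}u=(\mathcal Ru)'\Sigma^{-1}(\mathcal Ru)$, it follows that
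$$\kappa^2\le Cn^3\max_kw_k^2/T .$$
For $q\ge1/2$ the $\lambda_k$ are bounded, so $w_k^2/T\le CT\le Cn^3$. For $q<1/2$ we have $G_{kj}\le Cm_k$ and $p_j\ge cr^n$. Theorem 12 then gives $w_k\le Cr^{-n}\le C\sqrt T$. Now apply Theorem 11. ∎
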